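\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amssymb,mathtools,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^{N-1}}

\title{The fractional convex envelope by comparison with smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Del Pezzo, Quaas and Rossi that the
fractional convex envelope of a bounded continuous exterior datum, in a bounded
strictly convex domain, is continuous and is the unique viscosity solution of the
Dirichlet problem for the infimum of the $1$-dimensional fractional laplacians.
We only ever compare a viscosity sub or supersolution with a smooth function.
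There is no doubling of variables and no separate existence theorem, and one
explicit barrier settles the boundary behaviour. The boundary need not be smooth.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a simpler proof of the main theorem of \cite{DQR}, which
describes the convex envelope in the fractional setting.

We begin with the classical picture. A function is convex when, on each segment, it
stays below the solution of $v''=0$ with the same values at the endpoints. In a
strictly convex domain, the largest convex function below a continuous boundary
datum solves the Dirichlet problem for the smallest eigenvalue of the Hessian,
$\lambda_1(D^2u)=0$; see \cite{OS}.

In \cite{DQR} the second derivative is replaced by
\[
 \Delta_1^s v(t)\coloneqq \mathrm{p.v.}\int_\R\frac{v(t+\tau)-v(t)}{|\tau|^{1+2s}}\,d\tau,
 \qquad s\in(0,1).
\]
Thus $w\colon\R^N\to\R$ is {\it $s$-convex} in $\Omega$ when, on each segment in
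$\Omega$, it stays below the solution of $\Delta_1^sv=0$ that agrees with $w$ on the
rest of the line (see Definition \ref{def.convex}). Given
$g\colon\R^N\setminus\Omega\to\R$, let $H(g)$ be the family of $s$-convex functions
in $\Omega$ with $w\le g$ in $\R^N\setminus\Omega$. The {\it $s$-convex envelope}
of $g$ is
\[
 u^*(x)\coloneqq\sup\{w(x)\colon w\in H(g)\}.
\]
The associated operator is
\[
 \Lambda_1^su(x)\coloneqq\inf_{z\in\Sp}\Delta_z^su(x),\qquad
 \Delta^s_zu(x)\coloneqq\int_0^\infty\frac{u(x+tz)+u(x-tz)-2u(x)}{t^{1+2s}}\,dt .
\]
The following statement contains \cite[Theorem 1.1]{DQR}.

\begin{theorem}\label{teo.main}
Let $s\in(0,1)$, let $\Omega\subset\R^N$ be a bounded strictly convex domain, and
let $g$ be bounded and continuous in $\R^N\setminus\Omega$. Then $u^*$ is well
defined, bounded and continuous in $\R^N$, $s$-convex in $\Omega$, and equal to $g$
in $\R^N\setminus\Omega$. It is the unique viscosity solution of
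\begin{equation}\label{eq.D}
 \begin{cases}
  \Lambda_1^su=0 &\text{in }\Omega,\\
  u=g &\text{in }\R^N\setminus\Omega.
 \end{cases}
\end{equation}
Moreover, every viscosity subsolution of \eqref{eq.D} lies below $u^*$, and every
viscosity supersolution lies above it.
\end{theorem}

\subsection*{On the hypotheses}
Strict convexity means that the open segment between two distinct points of
$\overline\Omega$ is contained in $\Omega$. The $C^2$ regularity assumed in
\cite{DQR} is not needed. As in \cite{DQR}, uniqueness holds among bounded, possibly
discontinuous, solutions that satisfy the boundary condition only in the relaxed
sense of \cite{BCI}.

\subsection*{Earlier proofs}
The proof in \cite{DQR} has five parts. The relaxed boundary condition is shown to
hold pointwise, by penalizing with the distance function and estimating the
resulting integrals case by case. Comparison is proved by doubling variables. A
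solution is built from obstacle problems, using the Perron theory of \cite{BI} and
half-relaxed limits. Then $s$-convexity is characterized through a second notion of
subsolution, with $1$-dimensional test functions. Finally, the envelope is shown
to be a solution.

For $g=0$, Birindelli, Galise and Schiera \cite{BGS} gave a shorter doubling
argument, and obtained existence by Perron's method in uniformly convex domains.
Barriers for such domains appear in \cite{BGS} and in \cite[Section 2]{BDQR}. The
latter are built on enclosing balls and treat H\"older data when $s>1/2$.

\subsection*{Ideas used in the proofs}
Comparing a viscosity sub or supersolution with a {\it smooth} function takes a few
lines (Lemma \ref{lem.max}). We apply this to three functions.
\begin{enumerate}[(1)]
\item A barrier built on a large ball that contains $\overline\Omega$. Since it is
smooth across $\partial\Omega$, the relaxed boundary condition causes no extra work.
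\item A Poisson integral on a segment, plus a penalization that is constant in the
direction of the segment. This shows that subsolutions are $s$-convex, so a single
notion of subsolution is enough.
\item A mollified $s$-convex function. It is a classical subsolution, and this
replaces the doubling of variables.
\end{enumerate}
After that, a Perron argument applied to $u^*$ itself gives existence. We quote only
two classical facts about $\Delta_1^s$ on an interval, namely \eqref{eq.getoor} and
the Poisson formula.

The individual devices have precedents. Lemma \ref{lem.max} gains from the tail of
the kernel, as do the comparison proofs in \cite{DQR,BGS}. The barrier is a variant
of those mentioned above, in which the radius is allowed to grow. Penalizing the
transverse variables is how subsolutions are restricted to subspaces in the local
theory \cite{HL}. Mollifying is classical for subharmonic functions, and averages of
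subsolutions of concave nonlocal equations are used in \cite[Section 3]{CS}. The
sup-convolution and the perturbation in Step 3 of Section \ref{sect.env} are
standard \cite{CIL}, and the latter is also used in \cite[Section 5]{DQR}.

\subsection*{Organization of the paper}
Section \ref{sect.max} contains the maximum principle and the barrier. In Section
\ref{sect.convex} we identify $s$-convex functions with subsolutions and compare them
with supersolutions. Theorem \ref{teo.main} is proved in Section \ref{sect.env}.

\section{A maximum principle for $\Lambda_1^s$ and the exterior datum}\label{sect.max}

\subsection{Notations and definition of solution}
We write usc and lsc for upper and lower semicontinuous. A {\it test function at $x$}
is a bounded Borel function $\psi\colon\R^N\to\R$ that is $C^2$ near $x$. It
{\it touches $u$ from above (below)} at $x$ if $\psi(x)=u(x)$ and $\psi\ge u$
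($\psi\le u$) in $\R^N$. If one test function touches another from above at $x$,
its value of $\Delta_z^s$ at $x$ is at least as large, for every $z$.

\begin{definition}\label{def.sol}
A bounded usc function $u$ is a {\it subsolution at $x$} if
$\Lambda_1^s\psi(x)\ge0$ for every test function that touches $u$ from above at $x$.
It is a {\it subsolution in} an open set if this holds at each point of the set. It
is a {\it subsolution of \eqref{eq.D}} if $u\le g$ in $\R^N\setminus\overline\Omega$
and $u$ is a subsolution at every point of $\Omega$ and at every point of
$\partial\Omega$ where $u>g$.

{\it Supersolutions} are bounded lsc functions, tested from below, with all the
inequalities reversed. A bounded function is a {\it viscosity solution} of
\eqref{eq.D} if its usc envelope is a subsolution and its lsc envelope is a
supersolution of \eqref{eq.D}.
\end{definition}

\begin{remark}
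In \cite[Definition 2.1]{DQR}, a function $\phi\in C^2(\R^N)$ touches $u$ only in a
ball around $x$. Outside that ball the integrals are computed with the usc function
$u^g$, equal to $u$ in $\Omega$ and to $\max\{u,g\}$ elsewhere. If $u$ is a
subsolution in that sense, then $u^g\ge u$ is a subsolution in ours. Indeed,
$u^g(x)=u(x)$ at the points to be tested, and a test function $\psi\ge u^g$ lies above
the function equal to $\psi$ in a small ball and to $u^g$ outside. Conversely, if
$u=g$ outside $\Omega$, then $u^g=u$ and gluing $\phi$ to $u$ gives one of our test
functions. The same applies to supersolutions, with $\min$ in place of $\max$. Hence
Theorem \ref{teo.main} also holds with the definition of \cite{DQR}.
\end{remark}

\subsection{Comparison with smooth functions}

\begin{lemma}\label{lem.max}
Let $d>0$ and $c\ge0$, and let $u,v,\psi$ be bounded functions in $\R^N$.
\begin{enumerate}[(i)]
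\item Let $u$ be usc and $\psi$ lsc. Suppose that $\{u>\psi\}$ has diameter at most
$d$ and that, at each of its points, $u$ is a subsolution, $\psi$ is a test function
and $\Lambda_1^s\psi\le c$. Then $u\le\psi+csd^{2s}$.
\item Let $v$ be lsc and $\psi$ usc. Suppose that $\{\psi>v\}$ has diameter at most
$d$ and that, at each of its points, $v$ is a supersolution, $\psi$ is a test function
and $\Lambda_1^s\psi\ge-c$. Then $\psi\le v+csd^{2s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $M\coloneqq\sup(u-\psi)$ is positive, it is attained at some point $x$. The
closed ball $B$ with center $x$ and radius $d$ contains $\{u>\psi\}$, so
$\psi+M\mathbf 1_B$ touches $u$ from above at $x$. Since
$\Delta_z^s\mathbf 1_B(x)=-1/(sd^{2s})$ for every $z$, we get
\[
 0\le\Lambda_1^s(\psi+M\mathbf 1_B)(x)\le c-\frac{M}{sd^{2s}}.
\]
For (ii), take $M=\sup(\psi-v)$ and touch $v$ from below with $\psi-M\mathbf 1_B$.
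\end{proof}

\subsection{Attainability of the exterior datum}
Here $\Omega$ and $g$ are as in Theorem \ref{teo.main}. We recall the classical
identity \cite{Getoor,Dyda}
\begin{equation}\label{eq.getoor}
 \Delta_1^s\,(a^2-t^2)_+^s=-\gamma\quad\text{for }|t|<a,
 \qquad\gamma\coloneqq\frac{\pi}{\sin\pi s},
\end{equation}
in which the constant does not depend on $a>0$.

\begin{lemma}\label{lem.barrier}
Given $x_0\in\partial\Omega$ and $\varepsilon>0$, there is a bounded continuous
function $\theta$ in $\R^N$, smooth near $\overline\Omega$, such that
\[
 \theta(x_0)\le2\varepsilon,\qquad
 |g-g(x_0)|\le\theta\ \text{ in }\R^N\setminus\Omega,\qquad
 \Delta_z^s\theta\le0\ \text{ in }\overline\Omega\ \text{ for all }z\in\Sp .
\]
\end{lemma}

\begin{proof}
Assume that $x_0=0$. As $g$ is bounded and continuous, for $K$ large the function
\[
 \varphi(x)\coloneqq\varepsilon+\frac{K|x|^2}{1+|x|^2}
\]
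lies above $|g-g(0)|$ in $\R^N\setminus\Omega$. Both $\varphi$ and $D^2\varphi$ are
bounded, so there is $C>0$ with $\Delta_z^s\varphi(x)\le C\gamma$ for all $x$ and $z$.
Fix $\eta>0$ with $C\eta^s\le\varepsilon$.

By strict convexity there is a vector $\nu$ with $x\cdot\nu>0$ in
$\overline\Omega\setminus\{0\}$. On the compact set
$\overline\Omega\cap\{|x|^2\ge\eta\}$ this function is bounded away from zero.
Therefore, for $\lambda$ large,
\[
 q(x)\coloneqq\eta+\lambda\,x\cdot\nu-|x|^2>0\quad\text{in }\overline\Omega.
\]
For $x\in\overline\Omega$ and $|z|=1$, the polynomial $q(x+tz)$ has the form
$a^2-(t-t_0)^2$ with $|t_0|<a$. So \eqref{eq.getoor} gives
$\Delta_z^s(q_+^s)(x)=-\gamma$, and we can take $\theta\coloneqq\varphi+Cq_+^s$.
\end{proof}

\begin{theorem}\label{teo.boundary}
If $u$ is a subsolution and $v$ is a supersolution of \eqref{eq.D}, then
$u\le g\le v$ on $\partial\Omega$.
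\end{theorem}

\begin{proof}
Take $x_0$, $\varepsilon$ and $\theta$ as in Lemma \ref{lem.barrier}, and let
$\psi=g(x_0)+\theta$. Since $\psi\ge g$ outside $\Omega$, a point where $u>\psi$ is
either in $\Omega$ or is a point of $\partial\Omega$ where $u>g$. In both cases $u$ is
a subsolution there. Lemma \ref{lem.max}(i), with $c=0$, gives
$u(x_0)\le\psi(x_0)\le g(x_0)+2\varepsilon$. In the same way, Lemma \ref{lem.max}(ii)
with $\psi=g(x_0)-\theta$ gives $v(x_0)\ge g(x_0)-2\varepsilon$.
\end{proof}

\section{$s$-convex functions}\label{sect.convex}

For a bounded interval $I=(a,b)$ and $t\in I$, consider the Poisson integral
\[
 P_If(t)\coloneqq\frac{\sin\pi s}{\pi}\int_{\R\setminus[a,b]}
 \left(\frac{(t-a)(b-t)}{(\tau-a)(\tau-b)}\right)^{s}\frac{f(\tau)}{|\tau-t|}\,d\tau .
\]
We use the following classical facts, which go back to M.~Riesz; see
\cite[Chapter I]{Landkof} or \cite[Theorem 2.10]{Bucur}. The kernel has total mass
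one. If $f$ is bounded and continuous, the function $h$ equal to $P_If$ in $I$ and to
$f$ outside is continuous in $\R$ and smooth in $I$, and $\Delta_1^sh=0$ in $I$.

As usual, $P_If$ is also what is meant by the solution in $I$ when the datum $f$ is
only locally bounded and integrable against $(1+|t|)^{-1-2s}$. If $0\in I$, we write
$P_If(0)=\int f\,d\mu_I$, so that $\mu_I$ is a probability measure on
$\R\setminus I$. The definition of \cite{DQR} then reads as follows.

\begin{definition}\label{def.convex}
Let $U\subset\R^N$ be open. Let $w\colon\R^N\to\R$ be locally bounded, with
$t\mapsto w(x+tz)(1+|t|)^{-1-2s}$ integrable for all $x\in U$ and $z\in\Sp$. We say
that $w$ is {\it $s$-convex} in $U$ if
\begin{equation}\label{eq.mean}
 w(x)\le\int w(x+tz)\,d\mu_I(t)
\end{equation}
whenever $z\in\Sp$, $0\in I$, and the closed segment $x+\overline Iz$ lies in $U$.
\end{definition}

Inequality \eqref{eq.mean} remains true when only the open segment $x+Iz$ lies in
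$U$. Indeed, if $I_n\uparrow I$, the densities of $\mu_{I_n}$ converge to that of
$\mu_I$ almost everywhere, hence in $L^1$ by Scheff\'e's lemma, and they are uniformly
$O(|t|^{-1-2s})$ at infinity. In particular, $s$-convexity in $\Omega$ is the same as
$s$-convexity in $\overline\Omega$, which is the condition used in \cite{DQR} to
define the envelope.

\begin{theorem}\label{teo.equiv}
A bounded usc function $u\colon\R^N\to\R$ is $s$-convex in an open set $U$ if and only
if it is a subsolution in $U$.
\end{theorem}

\begin{proof}
Suppose that $u$ is $s$-convex and that $\psi$ touches it from above at $x\in U$. Fix
$z$ and set $D(t)=\psi(x+tz)+\psi(x-tz)-2\psi(x)$, so that $|D(t)|\le C\min\{t^2,1\}$.
For small $r$, inequality \eqref{eq.mean} with $I=(-r,r)$ passes from $u$ to $\psi$,
and it says that
\[
 \int_r^\infty\frac{D(t)}{t\,(t^2-r^2)^s}\,dt\ge0 .
\]
The integral over $(r,2r)$ is $O(r^{2-2s})$. For $t>2r$ the kernel is at most
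$2t^{-1-2s}$. Letting $r\to0$, dominated convergence gives $\Delta_z^s\psi(x)\ge0$.

Conversely, let $u$ be a subsolution in $U$ and fix $m>\sup|u|$. After a rigid motion,
it is enough to prove \eqref{eq.mean} for $x=0$ and $z=e_1$. Write the points of
$\R^N$ as $(t,y')$ and define
\[
 f_k(t)\coloneqq\sup_{y\in\R^N}\big\{u(y)-k|y-te_1|^2\big\}.
\]
Then $|f_k|\le m$, and $f_k$ is continuous because $f_k+kt^2$ is convex. Also
$u(t,y')\le f_k(t)+k|y'|^2$, and $f_k(t)\downarrow u(te_1)$ as $k\to\infty$ because $u$
is usc. Let $h_k$ be equal to $P_If_k$ in $I$ and to $f_k$ outside, and put
\[
 \psi(t,y')\coloneqq h_k(t)+\min\{k|y'|^2,2m\}.
\]
We have $u\le\psi$ outside the cylinder $I\times\{k|y'|^2<2m\}$, which is contained in
$U$ for $k$ large. Inside the cylinder $\psi$ is smooth and
$\Lambda_1^s\psi\le\Delta_{e_1}^s\psi=\Delta_1^sh_k=0$. By Lemma \ref{lem.max}(i),
\[
 u(0)\le\psi(0)=\int f_k\,d\mu_I .
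\]
Letting $k\to\infty$ we obtain \eqref{eq.mean}.
\end{proof}

\begin{remark}
The first half of the proof uses $\psi$ only on one line. Hence, for bounded usc
functions, being a subsolution is also equivalent to passing the $1$-dimensional
tests of \cite[Definition 3.3]{DQR}.
\end{remark}

Since \eqref{eq.mean} is linear in $w$, an $s$-convex function can be mollified and
then used to test a supersolution.

\begin{theorem}\label{teo.comp}
Let $\Omega$ be a bounded open set. Let $u$ be bounded, usc and $s$-convex in
$\Omega$, and let $v$ be a supersolution in $\Omega$. If $u\le v$ in
$\R^N\setminus\Omega$, then $u\le v$ in $\R^N$.
\end{theorem}

\begin{proof}
Let $|u|,|v|\le m$, and let $\rho_\varepsilon$ be a standard mollifier supported in
$B(0,\varepsilon)$. Define
\[
 u_\varepsilon\coloneqq\rho_\varepsilon*\Big(\max_{|h|\le\varepsilon}u(\cdot+h)\Big),
 \qquad
 \Omega_\varepsilon\coloneqq\{x\colon\operatorname{dist}(x,\R^N\setminus\Omega)>2\varepsilon\}.
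\]
Then $u_\varepsilon$ is smooth and
\begin{equation}\label{eq.sandwich}
 u(x)\le u_\varepsilon(x)\le\max_{|h|\le2\varepsilon}u(x+h).
\end{equation}
Inequality \eqref{eq.mean} is preserved by translations, maxima and averages, so
$u_\varepsilon$ is $s$-convex in $\Omega_\varepsilon$. By Theorem \ref{teo.equiv}, with
$u_\varepsilon$ as its own test function, $\Lambda_1^su_\varepsilon\ge0$ in
$\Omega_\varepsilon$.

Fix $\eta>0$ and $R$ with $\Omega\subset B(0,R)$, and let $B$ be the closure of
$B(0,2R)$. For $\varepsilon$ small we have $u_\varepsilon-\eta\le v$ in
$B\setminus\Omega_\varepsilon$. Otherwise \eqref{eq.sandwich}, compactness and
semicontinuity would give a point of $B\setminus\Omega$ where $u-\eta\ge v$. For such
an $\varepsilon$, consider the usc function
\[
 \psi\coloneqq u_\varepsilon-\eta\ \text{ in }B,\qquad
 \psi\coloneqq-m-\eta\ \text{ in }\R^N\setminus B .
\]
Then $\{\psi>v\}\subset\Omega_\varepsilon$, and in $\Omega_\varepsilon$
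\[
 \Lambda_1^s\psi\ge\Lambda_1^su_\varepsilon-2m\int_{|t|>R}\frac{dt}{|t|^{1+2s}}
 \ge-\frac{2m}{sR^{2s}} .
\]
By \eqref{eq.sandwich} and Lemma \ref{lem.max}(ii), with $d=\operatorname{diam}\Omega$,
we get $u-\eta\le\psi\le v+2m(d/R)^{2s}$ in $\Omega$. Now let $\eta\to0$ and
$R\to\infty$.
\end{proof}

\section{The $s$-convex envelope}\label{sect.env}

\begin{proof}[Proof of Theorem \ref{teo.main}]
We proceed in four steps.

\medskip
\noindent{\it Step 1. $u^*$ is bounded, and at every point outside $\Omega$ it is
continuous and equal to $g$.}
Take $x_0$, $\varepsilon$ and $\theta$ as in Lemma \ref{lem.barrier}. The function
$-\theta$ is a subsolution in $\Omega$, so it is $s$-convex by Theorem
\ref{teo.equiv}. Hence $g(x_0)-\theta\in H(g)$. On the other hand, let $w\in H(g)$,
$x\in\Omega$ and $z\in\Sp$, and take the whole chord $I=\{t\colon x+tz\in\Omega\}$.
Since $w\le g\le g(x_0)+\theta$ outside $\Omega$,
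\[
 w(x)\le\int w(x+tz)\,d\mu_I(t)\le g(x_0)+\int\theta(x+tz)\,d\mu_I(t)
 \le g(x_0)+\theta(x).
\]
Therefore $|u^*-g(x_0)|\le\theta$ in $\R^N$. As $\theta$ is bounded and continuous and
$\theta(x_0)\le2\varepsilon$, the envelope is bounded and is continuous at $x_0$.
Finally, an element of $H(g)$ stays in $H(g)$ if we raise it to $g$ outside $\Omega$,
so $u^*=g$ there.

\medskip
\noindent{\it Step 2. $u^*$ is usc and $s$-convex.}
Let $u$ be the usc envelope of $u^*$, and consider a closed segment
$x+\overline Iz\subset\Omega$ with $0\in I$. Choose $x_n\to x$ and $w_n\in H(g)$ with
$w_n(x_n)\to u(x)$. For $n$ large, $w_n(x_n)\le\int u(x_n+tz)\,d\mu_I(t)$, and Fatou's
lemma gives \eqref{eq.mean} for $u$. By Step 1, $u=g$ outside $\Omega$. Thus
$u\in H(g)$, and so $u=u^*$. By Theorem \ref{teo.equiv}, $u^*$ is a subsolution of
\eqref{eq.D}.

\medskip
\noindent{\it Step 3. The lsc envelope $v$ of $u^*$ is a supersolution in $\Omega$.}
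Suppose that $\psi_0$ touches $v$ from below at $x_0\in\Omega$ and that
$\Lambda_1^s\psi_0(x_0)>0$. Replacing $\psi_0$ by $v$ outside a small closed ball
around $x_0$, we may assume that $\psi_0$ is lsc. For $\kappa>0$ small, the function
\[
 \psi(x)\coloneqq\psi_0(x)-\kappa\min\{|x-x_0|^2,1\}
\]
still satisfies $\Lambda_1^s\psi(x_0)>0$. For $x$ near $x_0$, the difference
$\psi(x+tz)+\psi(x-tz)-2\psi(x)$ is lsc in $(x,z)$ and is at least $-C\min\{t^2,1\}$.
So $\Delta_z^s\psi(x)$ is lsc in $(x,z)$ by Fatou's lemma (compare
\cite[Proposition 3.1]{BGS}). As $\Sp$ is compact, there is $r\in(0,1)$ such that
$\psi$ is $C^2$ and $\Lambda_1^s\psi>0$ in $B(x_0,2r)\subset\Omega$.

Let $w\coloneqq\max\{u^*,\psi+\kappa r^2\}$. Outside $B(x_0,r)$ we have
$\psi+\kappa r^2\le\psi_0\le u^*$, so $w=u^*$ there, and $w$ is usc. A test function
that touches $w$ from above at a point of $\Omega$ either touches $u^*$, or touches
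$\psi+\kappa r^2$ at a point of $B(x_0,r)$. Hence $w$ is a subsolution in $\Omega$, and
$w\in H(g)$ by Theorem \ref{teo.equiv}. It follows that $\psi+\kappa r^2\le u^*$. Since
$\psi$ is continuous at $x_0$, this gives
$v(x_0)\ge\psi(x_0)+\kappa r^2=v(x_0)+\kappa r^2$, a contradiction.

\medskip
\noindent{\it Step 4. Continuity and uniqueness.}
By Step 1, $v=g=u^*$ outside $\Omega$, so Theorem \ref{teo.comp} gives $u^*\le v$.
Thus $u^*=v$ is continuous and is a viscosity solution of \eqref{eq.D}.

Any subsolution of \eqref{eq.D} belongs to $H(g)$, by Theorems \ref{teo.boundary} and
\ref{teo.equiv}, and so it lies below $u^*$. Any supersolution lies above $u^*$, by
Theorems \ref{teo.boundary} and \ref{teo.comp}. Applying this to the two
semicontinuous envelopes of a viscosity solution, we see that the solution is $u^*$.
\end{proof}

\begin{remark}
We allowed rough functions in $H(g)$. Since $u^*$ is itself a bounded continuous
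element of $H(g)$, the envelope is the same if only bounded, semicontinuous or
continuous functions are admitted.
\end{remark}

\end{document}
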